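\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm,enumerate,parskip,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\restr}{\upharpoonright}
\newcommand{\cs}{2^{\omega}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\ml}{Martin-L\"{o}f }
\DeclareMathOperator{\maj}{maj}

\title{Strongly meager sets and the carries of binary addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of reals is strongly meager if it can be translated off every set of measure zero. This is the dual of Borel's notion of strong measure zero. The definition has two standard readings, since a real may be a point of the line or a sequence of binary digits which are added modulo 2, without carries. For strong measure zero sets and for meager-additive sets the two readings are known to agree.

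We show that for strongly meager sets they need not agree. Under Martin's axiom, and in particular under the continuum hypothesis, there is a set which is strongly meager in the Cantor group but not on the line, and another which is strongly meager on the line but not in the Cantor group. Moreover, strong meagerness in the Cantor group can be destroyed by adding any given real which is not a dyadic rational, or by applying a measure-preserving isometry. The proofs rest on the fact that the carries in a sum disclose digits of the summands.
\end{abstract}

\section{Introduction}
Suppose that we hold a set $X$ of reals, and that an opponent lays down a set $N$ of measure zero. We are allowed to slide $X$ rigidly by any amount. Can we always reach a position where $X$ misses $N$? If $X$ is countable then almost every position will do. The general question leads to the following notion, which is due to Prikry.

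\begin{defi}[Strongly meager sets]
A subset $X$ of a locally compact abelian Polish group is strongly meager if for every set $N$ of Haar measure zero there is a group element $t$ with $(X+t)\cap N=\emptyset$.
\end{defi}

The motivation comes from the theorem of Galvin, Mycielski and Solovay \cite{GMS} that a set of reals has strong measure zero exactly when it can be translated off every meager set. Pawlikowski \cite{Paw} showed that all Sierpi\'nski sets are strongly meager, so the continuum hypothesis gives uncountable examples. Carlson \cite{Car} showed that, consistently, there are only countable ones. The duality between the two notions is known to be imperfect. Bartoszy\'nski and Shelah \cite{BS} proved from the continuum hypothesis that the strongly meager sets do not form an ideal, and Bartoszy\'nski, Nowik and Weiss \cite{BNW} showed that such a set can consistently be mapped onto Cantor space by a uniformly continuous function.

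Some of this theory is developed on the real line and much of it in the Cantor group, where binary sequences are added digit by digit. The two settings are linked by the map $x\mapsto 0.x=\sum_{i\geq 1}x(i)2^{-i}$, which preserves measure and category but not addition. So for each class of small sets that is defined by translations, one has to ask whether the choice of setting matters. For strong measure zero it does not, because this class has a metric definition. Bartoszy\'nski raised the question for the meager-additive and the null-additive sets, whose sum with every meager (respectively null) set is meager (respectively null). Weiss \cite{W1,W2} answered it by showing that the map $x\mapsto 0.x$ preserves and reflects meager-additivity, and by transferring null-additive sets in both directions. No description that is free of the group operation is available for the strongly meager sets, and to the best of our knowledge the question has remained open for them in both directions.

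In this paper we answer it. The argument applies equally to the addition in which carries travel the other way, so we treat three operations.

\begin{defi}[Three additions]\label{def:add}
Let $x,y\in\cs$. We write $x\oplus y$ for their digitwise sum modulo 2. We write $x+y$ for the binary expansion, with infinitely many zeros, of $0.x+0.y$ modulo 1. We write $x\boxplus y$ for their sum as 2-adic integers, the first digit being the least significant.
\end{defi}

\begin{thm}\label{thm:main}
Assume Martin's axiom.
\begin{enumerate}[\hspace{0.5cm}(a)]
\item There is a set $X$ which is strongly meager in $(\cs,\oplus)$ such that $\{0.x\mid x\in X\}$ is not strongly meager in $(\mathbb{R},+)$.
\item There is a set $Y$ which is not strongly meager in $(\cs,\oplus)$ such that $\{0.y\mid y\in Y\}$ is strongly meager in $(\mathbb{R},+)$.
\end{enumerate}
Likewise, neither of the classes of strongly meager sets of $(\cs,\oplus)$ and $(\cs,\boxplus)$ contains the other.
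\end{thm}

Martin's axiom follows from the continuum hypothesis. Some such assumption is needed: after $\aleph_2$ Cohen reals are added to a model of the continuum hypothesis, the strongly meager sets of the line and of the Cantor group are just the countable sets (see \cite{Car} and \cite[Section 8.5]{BJ}). Hence the agreement of the two classes is independent of ZFC.

Our second result shows that adding a single constant is enough to expose the difference.

\begin{thm}\label{thm:const}
Assume Martin's axiom, let $\ast$ be $+$ or $\boxplus$, and let $c\in\cs$ be a sequence which is not eventually constant. There is a set $X$ which is strongly meager in $(\cs,\oplus)$ such that $\{x\ast c\mid x\in X\}$ is not.
\end{thm}

The map $x\mapsto x\boxplus c$ is a measure-preserving isometry of Cantor space onto itself. So no condition that is stated in terms of the metric and the measure alone can be proved to characterise the strongly meager subsets of the Cantor group. This strengthens the failure of preservation under uniformly continuous maps that follows from \cite{BNW}.

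One step in the proof of Theorem \ref{thm:const} adapts an idea from algorithmic randomness. Barmpalias and Lewis-Pye \cite{BL} added a computable real to a halting probability $\Omega$, and observed that a run of equal digits lets a carry through, so that one digit of the sum discloses a later digit of $\Omega$. The Borel--Cantelli lemmas supply infinitely many such runs, and they concluded that the sum cannot be computed from $\Omega$ with small redundancy. We use disclosure by carries for a different purpose, and an algebraic identity plays a similar role for Theorem \ref{thm:main}. Each shows that a typical translation of one kind agrees with \emph{every} translation of the other kind only on a negligible set. From this we obtain a null set whose translates of one kind cannot be avoided by means of translations of the other kind.

Two other ingredients have earlier sources. Random finite sets with nearly independent translates go back to Lorentz \cite{Lor} and Erd\H{o}s, Kunen and Mauldin \cite{EKM}, and they are central to \cite{Car,BS}. The transfinite construction at the end of our proof has the same outline as the one in \cite{BS}.

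The combinatorial part of the argument needs no additional axiom, and it has the following effective form.

\begin{thm}\label{thm:eff}
For every \ml random $t\in\cs$ and every $r\in\cs$ there is an $x\in\cs$ such that $x\oplus t$ is \ml random and $x+r$ is not Schnorr random.
\end{thm}

This would clearly be false if the same operation were used in both places, as one could take $r=t$. Dependence on the way that reals are represented has also been studied for notions of randomness themselves: computable randomness is base invariant \cite{BMN}, while Kolmogorov--Loveland randomness is not \cite{KH}.

Section \ref{sec:prelim} collects the facts that we need, and Section \ref{sec:main} contains the proofs.

\section{Preliminaries}\label{sec:prelim}
Digits are indexed from 1, and $x\restr_m$ consists of the first $m$ digits of $x$. We write $2^m$ for the set of strings of length $m$, $[\sigma]$ for the cylinder of sequences extending $\sigma$, and $\lambda$ for the uniform measure on $\cs$. All integrals are taken with respect to $\lambda$. The symbol $\ast$ always stands for one of $+,\boxplus$, and $\circ$ stands for any of the three additions. For $B\subseteq\cs$ let
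\[
B_t=\{x\mid x\circ t\in B\}.
\]
We use the following elementary properties of $\circ$.
\begin{enumerate}[\hspace{0.5cm}(P1)]
\item It is commutative, and it is a group operation with Haar measure $\lambda$ on a set of full measure. (For $+$ this is the set of sequences with infinitely many zeros, and otherwise it is $\cs$.) For each $t$ the map $x\mapsto x\circ t$ preserves $\lambda$.
\item For each $t$ the map $x\mapsto x\circ t$ is continuous at all but countably many points.
\item For each $t$, each clopen $E$ and each $\delta>0$, there are clopen sets $F\subseteq F'$ with $\lambda(F'\setminus F)<\delta$ such that $F_t\subseteq E\subseteq F'_t$ up to null sets.
\end{enumerate}
For (P3), note that a translate of a clopen set is clopen in the case of $\oplus$ and $\boxplus$, and is a finite union of arcs of the circle in the case of $+$.

Say that $X\subseteq\cs$ is \emph{strongly meager for} $\circ$ if for each null $N\subseteq\cs$ there is a $t$ such that $x\circ t\notin N$ for all $x\in X$. Null sets of the line project to null sets of the circle, and null sets of the circle lift to periodic null sets of the line. Hence $X$ is strongly meager for $+$ if and only if $\{0.x\mid x\in X\}$ is strongly meager in $(\mathbb{R},+)$.

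We identify the strings of length $m$ with the integers modulo $2^m$, and write $u\ast a$ for their sum. The first digit is the most significant one when $\ast$ is $+$, and the least significant one when $\ast$ is $\boxplus$. For $u\in 2^m$ and $z,r\in\cs$ we have
\begin{equation}\label{eq:head}
(uz\ast r)\restr_m=u\ast a,\quad\text{where $a$ does not depend on $u$ and $a-r\restr_m\in\{0,1,2\}$.}
\end{equation}
Indeed, for $\boxplus$ we have $a=r\restr_m$. For $+$ the difference $a-r\restr_m$ is $\lfloor 0.z+0.z'\rfloor$, where $z'$ is the part of $r$ after position $m$.

Now fix a sequence $c$ which is not eventually constant. Let $\kappa_i(x)\in\{0,1\}$ be the carry into position $i$ in the sum $x\ast c$. It comes from position $i+d$, where $d=1$ for $+$ and $d=-1$ for $\boxplus$. Whenever the positions mentioned exist,
\begin{equation}\label{eq:carry}
(x\ast c)(i)=x(i)\oplus c(i)\oplus\kappa_i(x)
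\hspace{0.6cm}\textrm{and}\hspace{0.6cm}
\kappa_{i-d}(x)=\maj\big(x(i),c(i),\kappa_i(x)\big),
\end{equation}
where $\maj$ is the majority of three bits.

We need one concentration inequality.

\begin{lem}[Bounded differences, McDiarmid \cite{McD}]\label{lem:mcd}
Let $S$ be a real function of $M$ independent random variables, and suppose that changing any one of them changes $S$ by at most $\gamma$. Then $|S-\mathbb{E}S|>\eta$ with probability at most $2\exp(-2\eta^2/(M\gamma^2))$.
\end{lem}

Finally, let $\cont$ be the cardinality of the continuum. Martin's axiom says that if a partial order has no uncountable antichains, then for any collection of fewer than $\cont$ dense subsets there is a filter meeting all of them. It implies that the union of fewer than $\cont$ null sets is null \cite{BJ}. Notions from algorithmic randomness appear only in Section \ref{sec:eff}, and are as in \cite{DH}.

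\section{Sets which are strongly meager for one addition only}\label{sec:main}
We deal with three settings at once. Each consists of an addition $\circ$, for which our set is to be strongly meager, and a family of maps $\psi_r$, $r\in\cs$, none of which is to move it off a certain null set:
\begin{enumerate}[\hspace{0.7cm}(I)]
\item $\circ$ is $\oplus$ and $\psi_r(x)=x\ast r$;
\item $\circ$ is $\ast$ and $\psi_r(x)=x\oplus r$;
\item $\circ$ is $\oplus$ and $\psi_r(x)=(x\ast c)\oplus r$, where $c$ is fixed and not eventually constant.
\end{enumerate}
In each setting, every $\psi_r$ is continuous at all but countably many points. Theorems \ref{thm:main} and \ref{thm:const} will follow from a single statement.

\begin{prop}\label{prop:main}
Assume Martin's axiom. In each of the settings (I)--(III) there are a null set $H$ and a set $X$ of sequences which are not eventually constant, such that $X$ is strongly meager for $\circ$ and $\psi_r(X)\cap H\neq\emptyset$ for every $r$.
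\end{prop}

The three settings need separate treatment only in Section \ref{sec:carry}. We build $H$ in Section \ref{sec:null} and $X$ in Section \ref{sec:build}.

\subsection{Carries disclose digits}\label{sec:carry}
Let $w(b)$ be the number of 1s in a string $b$. The following observation is familiar from the study of differential properties of addition (see \cite{LM}).

\begin{lem}[Sums with and without carries]\label{lem:diff}
Let $a,b\in 2^m$. The equation $u\oplus b=u\ast a$ holds for at most a fraction $2^{1-w(b)}$ of the strings $u\in 2^m$. If it has a solution, then $a$ is congruent modulo $2^m$ to a sum of $w(b)$ terms of the form $\pm 2^j$ with $0\leq j<m$.
\end{lem}
\begin{proof}
Let $u\wedge b$ be the digitwise product. As integers, $(u\oplus b)-u=b-2(u\wedge b)$, and this is a sum of $w(b)$ terms of the stated form. The equation says that $2(u\wedge b)\equiv b-a$ modulo $2^m$. This determines the digits of $u$ at all positions where $b$ has a 1, except possibly the most significant position.
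\end{proof}

The next lemma is where the carries do their work. It is essential that its bound holds for all $r,r'$ simultaneously.

\begin{lem}[Rare coincidences]\label{lem:rare}
In each setting there are Borel functions $\alpha_m:\cs\to[0,2]$ such that $\int\alpha_m\to 0$ and, for all $m,s,r,r'$,
\begin{equation}\label{eq:rare}
\lambda\big\{x \mid \psi_r(x)\restr_m=\psi_{r'}(x\circ s)\restr_m\big\}\leq\alpha_m(s).
\end{equation}
\end{lem}
\begin{proof}
In the first two settings we write $x=uz$ with $u\in 2^m$, and for each fixed $z$ we bound the fraction of strings $u$ for which the event in \eqref{eq:rare} occurs.

\emph{Setting (I).} By \eqref{eq:head}, the event has the form $u\ast a=(u\oplus s\restr_m)\ast a'$, where $a,a'$ do not depend on $u$. By Lemma \ref{lem:diff} we may take $\alpha_m(s)=2^{1-w(s\restr_m)}$. Its integral is $2\cdot(3/4)^m$.

\emph{Setting (II).} By \eqref{eq:head}, the event has the form $u\oplus b=u\ast a$, where $b=(r\oplus r')\restr_m$ and $a-s\restr_m\in\{0,1,2\}$. Put $k=\lfloor\sqrt{m}\rfloor$. Call $s$ exceptional if one of these three values of $a$ is congruent to a sum of at most $k$ terms $\pm2^j$ with $0\leq j<m$. There are at most $(2m+1)^k$ such sums, so the exceptional $s$ have measure at most $3(2m+1)^k2^{-m}$.

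If $s$ is not exceptional and the equation has a solution, Lemma \ref{lem:diff} shows that $w(b)>k$, and therefore that the fraction of solutions is at most $2^{-k}$. So we let $\alpha_m(s)$ be 1 for exceptional $s$ and $2^{-k}$ otherwise. The integral tends to 0.

\emph{Setting (III).} Let $d$ be as in \eqref{eq:carry}. Since $c$ is not eventually constant, there is an infinite set $J$ of positions $j\geq 3$, at distance at least 3 from each other, with $c(j)\neq c(j+d)$. Say that $s$ \emph{marks} $j\in J$ if $s(j-d)=1$ and $s(j)=s(j+d)=0$. Writing $x'=x\oplus s$, we claim:
\begin{equation}\label{eq:disclose}
\parbox{12cm}{If $s$ marks $j$ and $x(j)=x(j+d)=v$, then the digit of $(x\ast c)\oplus(x'\ast c)$ at position $i=j-2d$ is $s(i)\oplus c(j-d)\oplus v$.}
\end{equation}
First we check that $\kappa_{j-d}(x)=v$. If $c(j)=v$, this is immediate from \eqref{eq:carry}. Otherwise $c(j+d)=v$, so $\kappa_j(x)=v$, and again $\kappa_{j-d}(x)=v$. The sequence $x'$ agrees with $x$ at $j$ and $j+d$, so $\kappa_{j-d}(x')=v$ as well. Hence
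\[
\kappa_i(x)=\maj\big(x(j-d),c(j-d),v\big)
\hspace{0.5cm}\textrm{and}\hspace{0.5cm}
\kappa_i(x')=\maj\big(1-x(j-d),c(j-d),v\big).
\]
These two carries differ exactly when $c(j-d)\neq v$. Now \eqref{eq:disclose} follows from the first equation in \eqref{eq:carry}.

The event in \eqref{eq:rare} says that $(x\ast c)\oplus(x'\ast c)$ agrees with $r\oplus r'$ on the first $m$ positions. By \eqref{eq:disclose}, for each marked $j\leq m-2$ this excludes one of the two patterns $00$, $11$ for the digits of $x$ at $j$ and $j+d$. Which pattern is excluded depends only on $c,s,r,r'$ and $j$. The pairs of positions are disjoint, so we may take $\alpha_m(s)=(3/4)^{\ell}$, where $\ell$ is the number of $j\leq m-2$ that $s$ marks. The members of $J$ are marked independently, each with probability $1/8$. Therefore $\int\alpha_m=(31/32)^{|J\cap[1,m-2]|}$, which tends to 0.
\end{proof}

\subsection{A null set which is evenly spread}\label{sec:null}
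From now on we fix one of the three settings. Let $\Pi_m$ be the set of permutations of $2^m$ of the form $u\mapsto((u\oplus b)\ast a)\oplus b'$, with $a,b,b'\in 2^m$. There are at most $8^m$ of them, and by \eqref{eq:head}:
\begin{equation}\label{eq:perm}
\parbox{12cm}{For all $r,s,z\in\cs$, the maps $u\mapsto\psi_r(uz)\restr_m$ and $u\mapsto\psi_r(uz\circ s)\restr_m$ belong to $\Pi_m$.}
\end{equation}
For $\pi,\pi'\in\Pi_m$, let $\mathrm{agr}(\pi,\pi')$ be the fraction of $u\in 2^m$ such that $\pi(u)=\pi'(u)$.

\begin{lem}[Small correlations]\label{lem:random}
Let $0<p\leq 1/2$ and $\eta>0$. For all sufficiently large $m$ there is a set $K\subseteq 2^m$ of size at most $2p\cdot 2^m$ such that the function $h=p^{-1}1_K-1$ satisfies
\[
\Big|2^{-m}\sum_{u\in 2^m}h(\pi(u))\,h(\pi'(u))\Big|\leq\eta+p^{-1}\,\mathrm{agr}(\pi,\pi')
\qquad\text{for all }\pi,\pi'\in\Pi_m.
\]
\end{lem}
\begin{proof}
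Put each string into $K$ independently with probability $p$. The values of $h$ are then independent, with mean 0 and variance $p^{-1}-1$. Fix $\pi,\pi'$ and let $S$ be the expression inside the absolute value. Its mean is $(p^{-1}-1)\,\mathrm{agr}(\pi,\pi')$.

Changing the membership of one string affects at most two terms of the sum, each by at most $p^{-2}$. So Lemma \ref{lem:mcd} applies with $M=2^m$ and $\gamma=2^{1-m}p^{-2}$. It shows that $S$ differs from its mean by more than $\eta$ with probability at most $2\exp(-\eta^2p^42^{m-1})$. There are at most $64^m$ pairs $\pi,\pi'$, so for large $m$ the probability that this happens for some pair is less than $1/2$. By Markov's inequality, the probability that $|K|>2p\cdot2^m$ is at most $1/2$. Hence some $K$ meets both requirements.
\end{proof}

For each $n\geq 1$, apply Lemma \ref{lem:random} with $p=2^{-n}$ and $\eta=4^{-n}/2$. By Lemma \ref{lem:rare} we can choose $m=m_n$ so large that, in addition, $p^{-1}\int\alpha_m\leq 4^{-n}/2$. Let $H_n$ be the clopen set of sequences with a prefix in the resulting set $K$, and define
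\[
H=\{x\mid x\in H_n\text{ for infinitely many }n\}.
\]
Since $\lambda(H_n)\leq 2^{1-n}$, the set $H$ is null by the first Borel--Cantelli lemma. For each $n$ and $r$ consider the measure
\[
\nu_{n,r}(A)=2^n\cdot\lambda\big(A\cap\psi_r^{-1}(H_n)\big).
\]
The following lemma says that, once a set has been translated at random, it meets all of the sets $\psi_r^{-1}(H_n)$ in about the expected proportion. This holds even though $r$ may be chosen after the translation.

\begin{lem}[Even spread]\label{lem:spread}
For every Borel set $B\subseteq\cs$ and every $n\geq 1$,
\[
\int\sup_r\big|\nu_{n,r}(B_t)-\lambda(B)\big|\,dt\leq 2^{-n}.
\]
\end{lem}
\begin{proof}
Let $p,\eta,m,h$ be as in the definition of $H_n$, and put $g_r(x)=h(\psi_r(x)\restr_m)$. We claim that for all $s,r,r'$,
\begin{equation}\label{eq:corr}
\Big|\int g_r(x)\,g_{r'}(x\circ s)\,dx\Big|\leq\eta+p^{-1}\alpha_m(s).
\end{equation}
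Write $x=uz$ with $u\in2^m$. For fixed $z$, the average over $u$ is bounded by Lemma \ref{lem:random}, applied to the two permutations given by \eqref{eq:perm}. The average over $z$ of their agreement is the left side of \eqref{eq:rare}. This proves \eqref{eq:corr}.

Let $t^{-1}$ denote the inverse of $t$ for $\circ$, and put $e_{t,r}(y)=g_r(y\circ t^{-1})$. With inner products taken in $L^2(\lambda)$, property (P1) gives
\[
\nu_{n,r}(B_t)-\lambda(B)=\int 1_B(x\circ t)\,g_r(x)\,dx=\langle 1_B,e_{t,r}\rangle.
\]
The substitution $y=x\circ t$ turns $\langle e_{t,r},e_{t',r'}\rangle$ into the integral in \eqref{eq:corr}, with $s=t\circ t'^{-1}$. Hence
\begin{equation}\label{eq:orth}
|\langle e_{t,r},e_{t',r'}\rangle|\leq\eta+p^{-1}\alpha_m(t\circ t'^{-1}).
\end{equation}

Since $L^2(\lambda)$ is separable, there is a countable set of indices $r$ whose functions $g_r$ are dense among all the $g_r$. The supremum in the lemma may be restricted to these indices, so it is a Borel function of $t$. By monotone convergence it suffices to prove the bound when $r$ ranges over a finite set.

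In that case, choose Borel functions $r(t)$ and $\theta(t)\in\{-1,1\}$ so that the maximum equals $\theta(t)\langle 1_B,e_{t,r(t)}\rangle$. Let $f(y)=\int\theta(t)\,e_{t,r(t)}(y)\,dt$. The integral that we wish to bound is $\langle 1_B,f\rangle$, which is at most $\|f\|_2$. If $t,t'$ are independent with distribution $\lambda$, then $t\circ t'^{-1}$ has distribution $\lambda$. So \eqref{eq:orth} gives
\[
\|f\|_2^2\leq\iint\big|\langle e_{t,r(t)},e_{t',r(t')}\rangle\big|\,dt\,dt'\leq\eta+p^{-1}\int\alpha_m\leq 4^{-n}.\qedhere
\]
\end{proof}

We shall have to handle many sets, each translated by a different amount. Call a Borel set $A$ \emph{even} if $\sup_r|\nu_{n,r}(A)-\lambda(A)|\to 0$ as $n\to\infty$. Call it \emph{balanced} if $A\cap E$ is even for every clopen set $E$. Note that evenness is not affected by null changes, and that it is preserved by finite disjoint unions and by proper differences.

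\begin{lem}[Balanced sets]\label{lem:bal}
\leavevmode
\begin{enumerate}[\hspace{0.5cm}(a)]
\item If $B$ is Borel, then $B_t$ is balanced for almost every $t$.
\item Every clopen set is balanced.
\item The intersection of two balanced sets is balanced.
\end{enumerate}
\end{lem}
\begin{proof}
The bounds in Lemma \ref{lem:spread} are summable, and there are countably many clopen sets. So for almost every $t$, the set $(B\cap F)_t$ is even for every clopen $F$. Fix such a $t$, a clopen set $E$ and $\delta>0$, and take $F\subseteq F'$ from (P3). Up to null sets,
\[
(B\cap F)_t\subseteq B_t\cap E\subseteq(B\cap F')_t.
\]
The outer sets are even, and their measures differ by less than $\delta$. Since $\delta$ was arbitrary, $B_t\cap E$ is even. This proves (a). The case $B=\cs$ shows that all clopen sets are even, which gives (b).

For (c), let $A,A'$ be balanced, let $E$ be clopen and let $\delta>0$. Choose a clopen $F$ with $\lambda(A\triangle F)<\delta$. The set $A\triangle F$ is even, being the disjoint union of $A\setminus F$ and $F\setminus(A\cap F)$. The set $F\cap A'\cap E$ is even because $A'$ is balanced, and it differs from $A\cap A'\cap E$ only within $A\triangle F$. It follows that
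\[
\limsup_n\ \sup_r\big|\nu_{n,r}(A\cap A'\cap E)-\lambda(A\cap A'\cap E)\big|\leq 2\delta.
\]
As $\delta$ was arbitrary, $A\cap A'\cap E$ is even.
\end{proof}

The use that we make of these notions is the following.
\begin{equation}\label{eq:enter}
\parbox{12cm}{If $\nu_{n,r}(A)>0$, then there is a cylinder $[\sigma]\subseteq\psi_r^{-1}(H_n)$ such that $\lambda(A\cap[\sigma])>0$.}
\end{equation}
This holds because $H_n$ is open and $\psi_r$ has only countably many discontinuities, so that all but countably many points of $\psi_r^{-1}(H_n)$ are interior points.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:const}}\label{sec:build}
Given a null $G_\delta$ set $N$, fix closed sets $C^N_k$, $k\in\mathbb{N}$, whose union is $\cs\setminus N$. Say that $t$ is \emph{suitable for} $N$ if $(C^N_k)_t$ is balanced for every $k$. By Lemma \ref{lem:bal}(a), almost every $t$ is suitable for $N$. We show that a point can be found in any set $\psi_r^{-1}(H)$ while respecting fewer than $\cont$ suitable translations.

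\begin{lem}[Adding one point]\label{lem:point}
Assume Martin's axiom. Let $(N_i,t_i)$, $i\in I$, be fewer than $\cont$ pairs, where $N_i$ is a null $G_\delta$ set and $t_i$ is suitable for $N_i$. For every $r$ there is a sequence $x$, not eventually constant, such that $\psi_r(x)\in H$ and $x\circ t_i\notin N_i$ for all $i\in I$.
\end{lem}
\begin{proof}
Let $W$ consist of the eventually constant sequences, together with the points of discontinuity of the maps $y\mapsto y\circ t_i$. By (P2) we have $|W|<\cont$.

Let $\mathbb{P}$ be the collection of balanced sets of positive measure, ordered by inclusion. By Lemma \ref{lem:bal}(c), two members of $\mathbb{P}$ are compatible exactly when their intersection has positive measure. Hence $\mathbb{P}$ has no uncountable antichains. We claim that each of the following subsets of $\mathbb{P}$ is dense:
\begin{enumerate}[\hspace{0.7cm}(1)]
\item for each $\ell$, the sets contained in some cylinder of length $\ell$;
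\item for each $y\in W$, the sets contained in some cylinder that omits $y$;
\item for each $i\in I$, the sets contained in $(C^{N_i}_k)_{t_i}$ for some $k$;
\item for each $\ell$, the sets contained in some cylinder $[\sigma]\subseteq\psi_r^{-1}(H_n)$ with $n\geq\ell$.
\end{enumerate}
Let $A\in\mathbb{P}$. In cases (1)--(3), the countably many sets named there are balanced and their union has full measure. So one of them meets $A$ in a member of $\mathbb{P}$. In case (4), since $A$ is even, we have $\nu_{n,r}(A)>0$ for all large $n$. Then \eqref{eq:enter} gives a cylinder as required.

By Martin's axiom, some filter $G\subseteq\mathbb{P}$ meets all of these dense sets. By (1) there is a sequence $x$ such that every cylinder around $x$ contains a member of $G$. Any two members of $G$ intersect, so $x$ lies in the closure of every member of $G$. Cylinders are closed, so (2) gives $x\notin W$, and (4) gives $\psi_r(x)\in H_n$ for infinitely many $n$.

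Finally, let $i\in I$. By (3), $x$ is in the closure of $(C^{N_i}_k)_{t_i}$ for some $k$. The map $y\mapsto y\circ t_i$ is continuous at $x$, and $C^{N_i}_k$ is closed. Therefore $x\circ t_i\in C^{N_i}_k$, and so $x\circ t_i\notin N_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
List the null $G_\delta$ sets as $N_\xi$ and the members of $\cs$ as $r_\xi$, for $\xi<\cont$. We define $t_\xi$ and $x_\xi$ by recursion.

At stage $\xi$, first choose $t_\xi$ which is suitable for $N_\xi$ and satisfies $x_\zeta\circ t_\xi\notin N_\xi$ for all $\zeta<\xi$. This is possible because, by (P1), each of these requirements excludes only a null set, and there are fewer than $\cont$ of them. Then apply Lemma \ref{lem:point} to the pairs $(N_\zeta,t_\zeta)$, $\zeta\leq\xi$, and to $r_\xi$. We obtain $x_\xi$, not eventually constant, with $\psi_{r_\xi}(x_\xi)\in H$ and $x_\xi\circ t_\zeta\notin N_\zeta$ for all $\zeta\leq\xi$.

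Let $X=\{x_\xi\mid\xi<\cont\}$. For each $\xi$ we have $x\circ t_\xi\notin N_\xi$ for all $x\in X$. This was arranged by the choice of $t_\xi$ for the points defined before stage $\xi$, and by Lemma \ref{lem:point} for the rest. Every null set is contained in some $N_\xi$, so $X$ is strongly meager for $\circ$. On the other hand, every $r$ is $r_\xi$ for some $\xi$, and then $\psi_r(x_\xi)\in H$.
\end{proof}

In setting (I), Proposition \ref{prop:main} gives a set which is strongly meager for $\oplus$, while $H$ witnesses that it is not strongly meager for $\ast$. In setting (II) the two operations exchange roles. Taking $\ast$ to be $+$ and then $\boxplus$, we obtain all the clauses of Theorem \ref{thm:main}. In setting (III), the set $X$ is strongly meager for $\oplus$ and $H$ witnesses that $\{x\ast c\mid x\in X\}$ is not. This proves Theorem \ref{thm:const}.

\subsection{The effective version}\label{sec:eff}
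We now prove Theorem \ref{thm:eff}, working in setting (I) with $\ast$ equal to $+$. Here $\int\alpha_m=2\cdot(3/4)^m$, and the requirements of Lemma \ref{lem:random} are finitely many inequalities between rationals. So the sets $H_n$ can be found uniformly in $n$ by exhaustive search. The sets $\bigcup_{n\geq k+2}H_n$ then form a Schnorr test, and no member of $H$ is Schnorr random.

Let $P$ be a $\Pi^0_1$ class of positive measure whose members are all \ml random, and let $t$ be \ml random. We claim:
\begin{equation}\label{eq:effclaim}
\parbox{12cm}{If $\lambda(P_t\cap[\sigma])>0$, then for all sufficiently large $n$ we have $\nu_{n,r}(P_t\cap[\sigma])>0$ for every $r$.}
\end{equation}
Put $B=P\cap[\sigma\oplus t\restr_{|\sigma|}]$. This is a $\Pi^0_1$ class with $B_t=P_t\cap[\sigma]$. Choose a rational $q$ with $0<q<\lambda(B)/2$, and let
\[
V_n=\{s\mid\nu_{n,r}(B_s)<q\text{ for some }r\}.
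\]
By Lemma \ref{lem:spread} and Markov's inequality, $\lambda(V_n)\leq 2^{-n}/q$.

The sets $V_n$ are also uniformly $\Sigma^0_1$. Indeed, $\nu_{n,r}(B_s)$ is a continuous function of the real $0.r$, so we may restrict $r$ to dyadic rationals. Write $B$ as the intersection of a computable decreasing sequence of clopen sets $B^k$. For dyadic $r$, the value $\nu_{n,r}(B^k_s)$ is a rational that can be computed from finitely many digits of $s$, and it decreases to $\nu_{n,r}(B_s)$ as $k\to\infty$. So $(V_n)$ is a Solovay test, and $t$ belongs to only finitely many $V_n$. This proves \eqref{eq:effclaim}.

Given $r$, start from the empty string $\sigma_0$ and apply \eqref{eq:effclaim} and \eqref{eq:enter} repeatedly. We obtain strings $\sigma_0\prec\sigma_1\prec\cdots$ and numbers $n_1<n_2<\cdots$ such that $\lambda(P_t\cap[\sigma_j])>0$ and $[\sigma_j]\subseteq\psi_r^{-1}(H_{n_j})$ for all $j\geq1$. Let $x$ be the limit of these strings. As $P_t$ is closed, $x\oplus t\in P$, so $x\oplus t$ is \ml random. Moreover $x+r\in H$, so $x+r$ is not Schnorr random.

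\section{Concluding remarks}
We have shown that, under Martin's axiom, the strongly meager sets of the line and of the Cantor group form incomparable classes, and that adding one constant with carries can take a set out of the second class.

The condition on the constant in Theorem \ref{thm:const} cannot be dropped for sets of the kind that we construct. If $c$ is eventually constant and $x$ is not, then $x\ast c$ differs from $x$ in only finitely many digits. Since every null set is contained in a null set which is closed under finite changes, the map $x\mapsto x\ast c$ then preserves strong meagerness for sets of such sequences.

Our results compare the two classes through binary expansions, and they leave two coarser questions open. We do not know whether the existence of an uncountable strongly meager set in one of the two groups implies the existence of one in the other. Nor do we know whether the least size of a set which is not strongly meager must be the same in both. Martin's axiom cannot separate the groups in either respect, since it makes every set of size less than $\cont$ strongly meager in both and also yields uncountable examples in both.

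\end{document}
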